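\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KN}{\mathrm{KN}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}

\title{Unions of intersecting families and the waist of the discrete cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Hajnal asked how many $k$-subsets of $[n]$ can be covered by $j$ intersecting families. Write $n=2k+s$. By Lov\'asz's theorem, some $k$-set is left uncovered whenever $j\le s+1$. For fixed $j$, stars are known to be optimal when $s$ is large, but they are far from optimal when $s$ is small.

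We show that for all $n$, $k$ and $2\le j\le s+1$, the least possible proportion of uncovered sets is
\[
\Big(\Theta(1)\cdot\min\Big\{1,\frac{s}{\sqrt{jn}}\Big\}\Big)^{j-1},
\]
with absolute implied constants. This determines the order of magnitude for every fixed $j$, uniformly in $n$ and $k$. In particular, for fixed $s$, one has to delete $\Theta(4^kk^{-(s+1)/2})$ vertices from the Kneser graph to lower its chromatic number. This confirms a conjecture of Naserasr and Wang up to a constant factor.

The proof rests on a waist inequality for the vertices of the cube, which extends the order of magnitude in Harper's isoperimetric inequality to every codimension. We obtain it by bounding the Morse indices of a potential function on the space of product measures.
\end{abstract}

\section{Introduction}

A family of sets is \emph{intersecting} if no two of its members are disjoint. The \emph{Kneser graph} $\KN(n,k)$ has the $k$-subsets of $[n]$ as its vertices, and two of them are adjacent when they are disjoint. Its independent sets are thus the intersecting families. In 1961, Erd\H{o}s, Ko and Rado \cite{EKR} proved that for $n\ge 2k$ no such family is larger than a \emph{star}, the family of all $k$-sets through one point. In 1978, Lov\'asz \cite{Lov} proved that $n-2k+2$ intersecting families are needed to cover all $k$-sets.

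A question of Erd\H{o}s and Hajnal (see \cite{NW} for its history) concerns the range between these two theorems: how large can a union of $j$ intersecting families be? Equivalently, one asks for
\[
D_j(n,k):=\min\Big\{\Big|\tbinom{[n]}{k}\setminus(\mathcal F_1\cup\dots\cup\mathcal F_j)\Big| : \mathcal F_1,\dots,\mathcal F_j\subseteq\tbinom{[n]}{k}\text{ are intersecting}\Big\},
\]
the number of vertices that must be deleted from $\KN(n,k)$ to make it $j$-colorable. Throughout, we write $n=2k+s$. Lov\'asz's theorem says that $D_j(n,k)>0$ exactly when $j\le s+1$.

Erd\H{o}s \cite{Erd} showed that $j$ stars are optimal when $n$ is large in terms of $j$ and $k$. Frankl and F\"uredi \cite{FF} proved that two stars are optimal for $n>(3+\sqrt5)k/2$, and found that they can be beaten when $n$ is close to $2k$. For every fixed $j$, Ellis and Lifshitz \cite{EL} proved that stars are optimal once $s\ge C_jk^{2/3}$.

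For small $s$ the best known constructions replace stars by majorities, and much less has been proved. Recently, Naserasr and Wang \cite{NW} determined $D_2(2k+1,k)$ exactly. They conjectured that some union of $j$ weighted majorities is always optimal \cite[Conjecture~1]{NW}.

\subsection{The number of uncovered sets}

Our main result determines $D_j(n,k)$ up to a factor $2^{O(j)}$ for all values of the parameters.

\begin{theorem}[Unions of intersecting families]\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds. If $k\ge1$, $n=2k+s$ and $2\le j\le s+1$, then
\[
\Big(c\cdot\min\Big\{1,\frac{s}{\sqrt{jn}}\Big\}\Big)^{j-1}\le \frac{D_j(n,k)}{\binom nk}\le\Big(C\cdot\min\Big\{1,\frac{s}{\sqrt{jn}}\Big\}\Big)^{j-1}.
\]
\end{theorem}

Thus, for fixed $j$ and $j-1\le s\le\sqrt n$, the optimal proportion of uncovered sets has order $(s/\sqrt n)^{j-1}$. The upper bound comes from the known construction with majorities on $j$ disjoint blocks. The new part is the lower bound, which shows that arbitrary intersecting families gain at most a factor $2^{O(j)}$ over this construction.

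The case $j=s+1$ measures the robustness of Lov\'asz's theorem, since $D_{s+1}(n,k)$ is the least number of vertices whose deletion lowers the chromatic number of $\KN(n,k)$. Kiselev and Kupavskii \cite{KK} met this quantity in their work on random Kneser graphs and conjectured that it is at least exponential in $k$. Naserasr and Wang \cite[Conjecture~3]{NW} proposed its exact value: for $n=2k+j-1$ it should equal
\[
B_j(k):=\min\Big\{\prod_{i=1}^j\binom{2a_i+1}{a_i} : a_1,\dots,a_j\in\mathbb Z_{\ge0},\ a_1+\dots+a_j=k-1\Big\}.
\]
They proved this for $j=2$, and gave the general lower bound $2k$ for $k\ge3$. For fixed $j\ge3$, the best lower bound we know of comes from averaging over the copies of Schrijver's subgraph \cite{Sch}, which has $\Theta(k^{j-1})$ vertices and full chromatic number. It gives a proportion $\Omega(k^{-(j-1)})$ of the vertices, whereas the conjectured proportion is $\Theta(k^{-(j-1)/2})$. We close this polynomial gap.

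\begin{theorem}[Lowering the chromatic number]\label{thm:lower-chi}
There is an absolute constant $c>0$ such that for all $j,k\ge2$,
\[
c^{\,j}B_j(k)\le D_j(2k+j-1,k)\le B_j(k).
\]
In particular, $D_j(2k+j-1,k)=\Theta(4^kk^{-j/2})$ for every fixed $j$.
\end{theorem}

It also follows that $(4-o(1))^k$ deletions are needed whenever $n-2k=o(k)$. We stress that we do not prove the exact conjectures of \cite{NW}. Moreover, the factor $c^{\,j}$ makes Theorem~\ref{thm:lower-chi} uninformative when $j$ is comparable to $k$ or larger.

\subsection{A waist inequality for the discrete cube}

By the Borsuk--Ulam theorem, an odd map from a sphere of dimension at least $j$ to $\R^j$ has a zero. Gromov's waist theorem \cite{Gro} shows that the zero set is in fact large, and Klartag \cite{Kla} proved waist inequalities for the solid cube. These results measure volume, while our problem requires counting vertices. The discrete statement is as follows.

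\begin{theorem}[Waist of the discrete cube]\label{thm:waist}
Let $j\ge1$ and $n\ge7j$. Let $\Phi$ be a continuous odd map from the $j$-skeleton of $[-1,1]^n$ to $\R^j$. Suppose that $\cB=-\cB\subseteq\{-1,1\}^n$ contains a vertex of every face of dimension at most $j$ on which $\Phi$ has a zero. Then
\[
|\cB|\ge e^{-10j}\,(j/n)^{j/2}\,2^n .
\]
\end{theorem}

This is best possible up to a factor $2^{O(j)}$; see Remark~\ref{rem:sharp}. For $j=1$ it says that a symmetric set separating all antipodal pairs contains a proportion $\Omega(n^{-1/2})$ of the vertices, which is the order given by Harper's theorem \cite{Harp}.

We briefly describe the proof. A point $a\in[-1,1]^n$ is the mean of a product measure on the vertices. We inflate a small symmetric $j$-sphere around the origin towards the low-dimensional faces, while keeping the measure of $\cB$ as small as we can. The sphere can only get stuck at a critical point of index at most $j$. The measure of $\cB$ is multilinear in $a$, so its Hessian has trace zero. The Hessian is also bounded from below, because covariance matrices are positive semidefinite. Together these facts rule out such critical points, provided that the measure of $\cB$ may grow like the total variance to the power $-j/2$.

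Several ingredients have precedents. The link between min-max families and Morse indices is classical \cite{LS}. Covariance bounds on the Hessian of the logarithm of a smoothed function are used by Eldan and Lee \cite{ELee}. Walking to the boundary of the cube, guided by a potential or by constraints, is familiar from discrepancy theory \cite{LM,PV}. Dupr\'e la Tour and Fujii \cite{DF} combined multilinear extensions with topological methods in that setting.

\paragraph{Structure of the paper.} Section~\ref{sec:prelim} contains the majority construction and the standard tools that we use. In Section~\ref{sec:waist} we prove a weighted waist inequality and deduce Theorem~\ref{thm:waist}. Theorems~\ref{thm:main} and~\ref{thm:lower-chi} are proved in Section~\ref{sec:unions}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We identify $A\subseteq[n]$ with the vector $x\in\{-1,1\}^n$ in which $x_i=1$ exactly for $i\in A$. Then $-x$ is the complement of $A$. The uniform probability measure on $\{-1,1\}^n$ is denoted by $\mu$. For $a\in[-1,1]^n$, put
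\[
\ell(a)=\sum_{i=1}^na_i,\qquad v(a)=\sum_{i=1}^n(1-a_i^2),\qquad \PP_a(x)=\prod_{i=1}^n\frac{1+a_ix_i}{2}.
\]
The $k$-sets are the vertices with $\ell(x)=-s$. Under the product measure $\PP_a$, the variable $\ell(x)$ has mean $\ell(a)$ and variance $v(a)$. The \emph{multilinear extension} of $f:\{-1,1\}^n\to\R$ is $\hat f(a)=\sum_xf(x)\PP_a(x)$. It is odd if $f$ is odd, and even if $f$ is even.

A continuous map between spaces with involutions is \emph{odd} if it commutes with the involutions. The \emph{index} of a critical point is the number of negative eigenvalues of the Hessian, even when the Hessian is singular. We use the estimates $2^b/(2\sqrt b)\le\binom{b}{\lfloor b/2\rfloor}\le2^b/\sqrt b$, valid for all $b\ge1$.

\subsection{The majority construction}

The following construction appears in \cite{FF} for two families and in \cite{KK,NW} for more. We include the count because we need it uniformly in $j$ and $s$.

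\begin{construction}[Block majorities]\label{con:maj}
Take disjoint sets $A_1,\dots,A_j\subseteq[n]$ of odd sizes $b_1,\dots,b_j$ that cover all but at most one point of $[n]$. Let $\mathcal F_i$ consist of the $k$-sets containing more than half of $A_i$.
\end{construction}

Each $\mathcal F_i$ is intersecting. If $n=2k+j-1$, then exactly one point lies outside the blocks. Writing $b_i=2a_i+1$, the uncovered $k$-sets are those consisting of this point and $a_i$ points of each $A_i$. The best choice of block sizes therefore leaves $B_j(k)$ sets uncovered.

\begin{proposition}\label{prop:upper}
Let $2\le j\le s+1$ and $s\le\sqrt{jn}/4$. For suitable block sizes, Construction~\ref{con:maj} leaves at most $\big(1000s/\sqrt{jn}\big)^{j-1}\binom nk$ sets uncovered.
\end{proposition}

\begin{proof}
Since $j\le2s$, the assumption gives $s\le n/8$ and $j\le n/4$. Let each block start with the largest odd size not exceeding $n/j$, and enlarge $A_1$ two points at a time until at most one point is left. Then $b_i\ge n/j-2\ge n/(2j)$ for all $i$.

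An uncovered $k$-set has $(b_i-1)/2-\delta_i$ points in $A_i$, for some integers $\delta_i\ge0$. The sum of the $\delta_i$ is $(s-j)/2$ if no point is left over, and $(s-j\pm1)/2$ otherwise. Hence there are at most $2\binom{s}{j-1}\le2(6s/j)^{j-1}$ possible vectors $(\delta_1,\dots,\delta_j)$. The vector determines whether the leftover point is used, so each vector accounts for at most $\prod_i2^{b_i}/\sqrt{b_i}\le2^n(2j/n)^{j/2}$ sets. On the other hand,
\[
\binom nk\ge\Big(\frac{k}{k+s}\Big)^{s/2}\binom{n}{\lfloor n/2\rfloor}\ge e^{-s^2/(2k)}\frac{2^n}{2\sqrt n}\ge e^{-j}\frac{2^n}{2\sqrt n}.
\]
The proportion of uncovered sets is therefore at most $4e^j\sqrt{2j}\,\big(6\sqrt2\,s/\sqrt{jn}\big)^{j-1}$. As $4e^j\sqrt{2j}\le100^{j-1}$, the result follows.
\end{proof}

\begin{remark}\label{rem:sharp}
The same blocks show that Theorem~\ref{thm:waist} is sharp up to a factor $2^{O(j)}$. Let $\Phi(a)$ be the vector of the $j$ block sums of $a$, and let $\cB$ consist of the vertices whose block sums all equal $\pm1$. Every face containing a zero of $\Phi$ has a vertex in $\cB$, and $\mu(\cB)\le\prod_i2/\sqrt{b_i}\le(8j/n)^{j/2}$.
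\end{remark}

\subsection{Auxiliary results}

We need two inequalities for product measures.

\begin{lemma}[Harris \cite{Har}]\label{lem:harris}
If $E_1,\dots,E_j\subseteq\{-1,1\}^n$ are down-sets, then $\PP_a(E_1\cap\dots\cap E_j)\ge\prod_i\PP_a(E_i)$ for every $a\in[-1,1]^n$.
\end{lemma}

\begin{lemma}[Bernstein's inequality, see \cite{BLM}]\label{lem:bern}
For $a\in[-1,1]^n$ and $t>0$,
\[
\PP_a\big(|\ell(x)-\ell(a)|\ge t\big)\le2\exp\Big(-\frac{t^2}{2v(a)+4t/3}\Big).
\]
\end{lemma}

We use the Borsuk--Ulam theorem in the following form.

\begin{theorem}[see {\cite[Section~4]{Dei}}]\label{thm:BU}
Let $\Omega=-\Omega$ be a bounded open neighborhood of the origin in $\R^{j+1}$. Then every odd map $\partial\Omega\to\R^j$ has a zero.
\end{theorem}

The next fact follows from the existence and uniqueness of lifts of homotopies to covering spaces \cite[Proposition~1.30]{Hat}.

\begin{fact}\label{fact:lift}
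Let $X$ and $Y$ be manifolds or finite cell complexes with free involutions, and let $\gamma:X\to Y$ be odd. Every homotopy of the induced map between the quotient spaces lifts to a homotopy of $\gamma$ through odd maps.
\end{fact}

Finally, we record a standard consequence of Morse theory.

\begin{lemma}\label{lem:morse}
Let $g$ be a bounded smooth function on a manifold $M$ without boundary. Let $\alpha<\alpha'\le\beta'<\beta$, and assume that $\{g\le\beta\}$ is compact. Suppose that every critical point with $\alpha\le g\le\beta$ has index at least $j+1$. Then every map from a finite cell complex of dimension at most $j$ into $\{g\le\beta'\}$ is homotopic, within $\{g\le\beta\}$, to a map into $\{g\le\alpha'\}$.
\end{lemma}

\begin{proof}
By \cite[Corollary~6.8]{Mil}, there are Morse functions $\tilde g$ that are arbitrarily close to $g$, uniformly on $M$ and in $C^2$ on $\{g\le\beta\}$. Having at least $j+1$ negative eigenvalues is an open condition. So by compactness, if $\tilde g$ is close enough, all its critical points in $\{\alpha\le g\le\beta\}$ have index at least $j+1$. We may also choose regular values $\alpha''<\beta''$ of $\tilde g$ such that
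\[
\{g\le\alpha\}\subseteq\{\tilde g<\alpha''\},\qquad\{\tilde g\le\alpha''\}\subseteq\{g\le\alpha'\},\qquad\{g\le\beta'\}\subseteq\{\tilde g\le\beta''\}\subseteq\{g\le\beta\}.
\]
By \cite[Section~3]{Mil}, the set $\{\tilde g\le\beta''\}$ arises up to homotopy from $\{\tilde g\le\alpha''\}$ by attaching cells of dimension at least $j+1$. This pair is thus $j$-connected, and the compression lemma \cite[Lemma~4.6]{Hat} gives the homotopy.
\end{proof}

\section{Waist of the discrete cube}\label{sec:waist}

The goal of this section is the following weighted statement, from which we then deduce Theorem~\ref{thm:waist}. It provides a topologically nontrivial family of product measures, all of small variance, none of which gives much weight to a prescribed function.

\begin{theorem}\label{thm:precise}
Let $j\ge1$ be an integer, let $D$ be a real number with $j+2\le D\le n-1$, and let $w:\{-1,1\}^n\to(0,\infty)$ be even. There exist a finite simplicial complex $X=-X$ in $\R^{j+1}\setminus\{0\}$, of dimension at most $j$, and an odd map $\gamma:X\to[-1,1]^n$ with the following properties:
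\begin{itemize}
\item[\rm(i)] every odd map $X\to\R^j$ has a zero;
\item[\rm(ii)] $v(\gamma(z))\le D+1$ for all $z\in X$;
\item[\rm(iii)] $\hat w(\gamma(z))\le\hat w(0)\big(\frac{n}{D-j-1}\big)^{j/2}$ for all $z\in X$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\kappa=\frac13(D-j-1)^{j/2}\min w$, and choose $\eta\in(0,1)$ with $\eta^{j/2}\max w<\kappa$. Fix a smooth function $\psi:\R\to[0,\infty)$ such that $\psi(y)=(y-j-1)^{j/2}$ for $y\ge j+1+\eta$, and $\psi(y)\le\eta^{j/2}$ for smaller $y$.

To avoid the boundary of the cube, we work on the torus $T=(\R/2\pi\mathbb Z)^n$ with the involution $\theta\mapsto-\theta$. Define
\[
a(\theta)=(\sin\theta_1,\dots,\sin\theta_n),\qquad G(\theta)=\hat w(a(\theta))\cdot\psi\big(v(a(\theta))\big).
\]
The function $G$ is smooth and even. By the choice of $\kappa$ and $\eta$,
\begin{equation}\label{eq:levels}
G(\theta)\ge\kappa\ \Longrightarrow\ v(a(\theta))>j+1+\eta,\qquad\quad v(a(\theta))\ge D\ \Longrightarrow\ G(\theta)\ge3\kappa.
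\end{equation}
In particular $G(0)\ge3\kappa$, as $v(0)=n$. The key step is the following bound on the indices.

\begin{claim}\label{cl:index}
Every critical point $\theta$ of $G$ with $G(\theta)\ge\kappa$ has index at least $j+1$.
\end{claim}

\begin{proof}
By \eqref{eq:levels}, near $\theta$ we have $\log G=L\circ a$, where
\[
L=\log\hat w+\frac j2\log(v-j-1).
\]
Write $a=a(\theta)$ and $v=v(a)$, and put
\[
\lambda=\frac{j}{v-j-1},\qquad\sigma_i=\sqrt{1-a_i^2}=|\cos\theta_i|,\qquad I=\{i:\sigma_i>0\}.
\]
All derivatives of $L$ and $\hat w$ below are taken at $a$, and the indices $i,l$ range over $I$. Since $\theta$ is critical, $\partial_iL=0$, that is,
\begin{equation}\label{eq:crit}
\frac{\partial_i\hat w}{\hat w}=\lambda a_i.
\end{equation}
For the same reason, the principal submatrix indexed by $I$ of the Hessian of $\log G$ has entries $\cos\theta_i\cos\theta_l\,\partial_i\partial_lL$. It is thus enough to show that $N=(\sigma_i\sigma_l\,\partial_i\partial_lL)_{i,l\in I}$ has at least $j+1$ negative eigenvalues. Differentiating $L$ twice gives $N=N_0-\frac{2\lambda^2}{j}(\sigma_ia_i\,\sigma_la_l)_{i,l}$, where
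\[
(N_0)_{il}=\sigma_i\sigma_l\Big(\frac{\partial_i\partial_l\hat w}{\hat w}-\frac{\partial_i\hat w\,\partial_l\hat w}{\hat w^2}-\lambda\mathbf 1_{i=l}\Big).
\]
So $N_0-N$ is positive semidefinite, and it suffices to find $j+1$ negative eigenvalues of $N_0$.

As $\hat w$ is multilinear, $\partial_i\partial_i\hat w=0$. Hence
\begin{equation}\label{eq:trace}
\operatorname{tr}N_0\le-\lambda\sum_{i\in I}\sigma_i^2=-\lambda v.
\end{equation}

Next we bound the eigenvalues of $N_0$ from below. Consider the probability measure $\nu(x)=w(x)\PP_a(x)/\hat w(a)$ on $\{-1,1\}^n$ and the random variables $\xi_i=(x_i-a_i)/\sigma_i$. From the identity $\sigma_i\,\partial_i\PP_a(x)=\xi_i\,\PP_a(x)$ we get
\[
\E_\nu\xi_i=\sigma_i\frac{\partial_i\hat w}{\hat w},\qquad\E_\nu\xi_i\xi_l=\sigma_i\sigma_l\frac{\partial_i\partial_l\hat w}{\hat w}\quad(i\ne l).
\]
Since $x_i^2=1$, we have $\xi_i^2=1-2a_i\xi_i/\sigma_i$, and so $\E_\nu\xi_i^2=1-2\lambda a_i^2$ by \eqref{eq:crit}. Therefore
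\[
N_0=\operatorname{Cov}_\nu(\xi)-\operatorname{diag}\big(1-2\lambda a_i^2+\lambda\sigma_i^2\big).
\]
The covariance matrix is positive semidefinite, so every eigenvalue of $N_0$ is at least $-(1+\lambda)$.

If $N_0$ has $q$ negative eigenvalues, then $\operatorname{tr}N_0\ge-q(1+\lambda)$. Comparing this with \eqref{eq:trace}, we conclude that
\[
q\ge\frac{\lambda v}{1+\lambda}=\frac{jv}{v-1}>j.\qedhere
\]
\end{proof}

We now use Claim~\ref{cl:index} to inflate a small ball. Let $B$ be the closed unit ball of the $\ell_1$-norm in $\R^{j+1}$.

\begin{claim}\label{cl:ball}
There is an odd map $\Gamma:B\to T$ such that $\Gamma(0)=0$, $G\circ\Gamma\le G(0)$ on $B$, and $G\circ\Gamma\le2\kappa$ on $\partial B$.
\end{claim}

\begin{proof}
As $G$ is even, the origin is a critical point. By Claim~\ref{cl:index}, the Hessian there is negative definite on a subspace of dimension $j+1$. Mapping $B$ linearly onto a small neighborhood of the origin in this subspace gives an odd map $\Gamma_0:B\to T$ with $G\circ\Gamma_0<G(0)$ on $B\setminus\{0\}$.

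At every fixed point of the involution of $T$ we have $a(\theta)=0$, and hence $G(\theta)=G(0)$. The involution is therefore free on the open set $\{G<G(0)\}$. Let $M$ be the quotient manifold of this set, and let $g$ be the function induced by $G$ on $M$. Set
\[
\alpha=\kappa,\qquad\alpha'=2\kappa,\qquad\beta'=\max\Big\{2\kappa,\ \max_{\partial B}G\circ\Gamma_0\Big\},
\]
and choose $\beta$ with $\beta'<\beta<G(0)$. Then $\{g\le\beta\}$ is compact, and Claim~\ref{cl:index} verifies the index hypothesis of Lemma~\ref{lem:morse}.

Apply that lemma to the map from the $j$-dimensional projective space $\partial B/\pm$ to $M$ that is induced by $\Gamma_0$, and lift the homotopy by Fact~\ref{fact:lift}. We obtain a homotopy through odd maps, inside $\{G\le\beta\}$, from $\Gamma_0|_{\partial B}$ to a map into $\{G\le2\kappa\}$. Attaching this homotopy to $\Gamma_0$ along a collar of $\partial B$, and rescaling, gives $\Gamma$.
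\end{proof}

Let $\gamma=a\circ\Gamma:B\to[-1,1]^n$. This map is odd. The even function $v\circ\gamma$ equals $n\ge D+1$ at the origin, and it is less than $D$ on $\partial B$ by \eqref{eq:levels}.

Take a centrally symmetric triangulation of $B$, so fine that $v\circ\gamma$ varies by less than $1$ on each simplex. Let $P$ be the union of the $(j+1)$-simplices on which $v\circ\gamma\ge D$ everywhere. Then $P=-P$ contains a neighborhood of the origin and is disjoint from $\partial B$. Its boundary $X=\partial P$ is a subcomplex of dimension at most $j$. Theorem~\ref{thm:BU}, applied to the interior of $P$, gives (i).

Each $z\in X$ lies in a $(j+1)$-simplex of $P$ and also in a $(j+1)$-simplex not in $P$. Hence $D\le v(\gamma(z))<D+1$, which gives (ii). Finally,
\[
\hat w(\gamma(z))\,(D-j-1)^{j/2}\le G(\Gamma(z))\le G(0)\le\hat w(0)\,n^{j/2},
\]
which gives (iii).
\end{proof}

To deduce Theorem~\ref{thm:waist}, we reduce the variance to $O(j)$ and then round.

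\begin{proof}[Proof of Theorem~\ref{thm:waist}]
Suppose that $\mu(\cB)<e^{-10j}(j/n)^{j/2}$. Apply Theorem~\ref{thm:precise} with $D=2j+2$ and $w=\mathbf 1_{\cB}+\varepsilon$. Here $\hat w(0)=\mu(\cB)+\varepsilon$. So if $\varepsilon>0$ is small enough, every $a\in\gamma(X)$ satisfies
\begin{equation}\label{eq:small}
v(a)\le5j\qquad\text{and}\qquad\PP_a(\cB)<e^{-10j}.
\end{equation}

Define the odd map $\rho:[-1,1]^n\to[-1,1]^n$ by $\rho(a)_i=\max\{-1,\min\{1,2a_i\}\}$. For $a\in\gamma(X)$, let $Q(a)$ be the smallest face of the cube containing $\rho(a)$. Its free coordinates are those with $|a_i|<1/2$. Each of them contributes more than $3/4$ to $v(a)$, so $\dim Q(a)<20j/3<n$.

Let $x$ be a vertex of $Q(a)$. For a free coordinate $i$ we have $(1+a_ix_i)/2\ge1/4\ge e^{-2(1-a_i^2)}$. For any other coordinate, $x_i$ is the sign of $a_i$, and
\[
\frac{1+a_ix_i}{2}\ge1-\frac{1-a_i^2}{2}\ge e^{-2(1-a_i^2)}.
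\]
Multiplying these bounds yields $\PP_a(x)\ge e^{-2v(a)}\ge e^{-10j}$. By \eqref{eq:small}, no vertex of $Q(a)$ belongs to $\cB$.

Let $Y$ be the union of the proper faces of the cube that have no vertex in $\cB$. We have shown that $\rho\circ\gamma$ is an odd map from $X$ to $Y$. Negation acts freely on the cells of both complexes. Apply the cellular approximation theorem \cite[Theorem~4.8]{Hat} to the induced map between the quotients, and then Fact~\ref{fact:lift}. As $\dim X\le j$, this gives an odd map $\gamma'$ from $X$ to the $j$-skeleton of $Y$.

By the hypothesis on $\cB$, the map $\Phi$ has no zero on this skeleton. Thus $\Phi\circ\gamma'$ contradicts Theorem~\ref{thm:precise}(i).
\end{proof}

\section{Unions of intersecting families}\label{sec:unions}

We now prove an explicit form of the lower bound in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:explicit}
Let $c_0=e^{-10}/6$. If $k\ge1$, $n=2k+s$ and $2\le j\le s+1$, then
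\[
D_j(n,k)\ge\Big(\frac{c_0}{3}\Big)^{j}\min\Big\{1,\frac{s}{\sqrt{jn}}\Big\}^{j-1}\binom nk .
\]
\end{theorem}

\begin{proof}
If $n<7j$, Lov\'asz's theorem gives $D_j(n,k)\ge1\ge2^{-7j}\binom nk$, which suffices. Assume from now on that $n\ge7j$.

Take $j$ intersecting families that leave $D_j(n,k)$ sets uncovered, and put $u=D_j(n,k)/\binom nk$. Extend each of them to a maximal intersecting family of subsets of $[n]$ of arbitrary sizes. Such a family is an up-set that contains exactly one set from each complementary pair. Its $\pm1$-valued indicator $f_i:\{-1,1\}^n\to\{-1,1\}$ is therefore increasing and odd. Let
\[
\cU=\{x:f_1(x)=\dots=f_j(x)=-1\}.
\]
This down-set contains at most a proportion $u$ of the $k$-sets. By double counting, it contains at most a proportion $u$ of the $m$-sets for every $m\ge k$.

Let $t$ be the largest integer with $t\le\min\{s,2\sqrt{jn}\}$ and $t\equiv n\pmod2$. Either $t=s$, or $t\ge2\sqrt{jn}-2\ge\sqrt{jn}$. In both cases
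\begin{equation}\label{eq:t}
t\ge j-1\qquad\text{and}\qquad t\ge\min\{s,\sqrt{jn}\}.
\end{equation}
Define
\[
\cB_0=\{x\in\cU:|\ell(x)|\le t\},\qquad\cB=\cB_0\cup(-\cB_0).
\]
The set $\cB_0$ meets at most $t+1\le2t$ layers of the cube. Each of these layers consists of sets of size at least $k$ and has measure at most $1/\sqrt n$. Hence
\begin{equation}\label{eq:muB}
\mu(\cB)\le\frac{4tu}{\sqrt n}.
\end{equation}

We shall prove that
\begin{equation}\label{eq:goal}
\mu(\cB)\ge\Big(\frac{c_0t}{\sqrt{jn}}\Big)^j.
\end{equation}
For this we use the odd map $\Phi:[-1,1]^n\to\R^j$ given by
\[
\Phi(a)=\big(\hat f_1(a)-\hat f_2(a),\ \dots,\ \hat f_{j-1}(a)-\hat f_j(a),\ \ell(a)\big).
\]
The argument depends on the size of $t$.

\paragraph{Case 1: $t<6j$.} Here we apply Theorem~\ref{thm:waist}, whose hypothesis is checked in the next claim.

\begin{claim}\label{cl:face}
Every face of dimension at most $j$ that contains a zero of $\Phi$ has a vertex in $\cB$.
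\end{claim}

\begin{proof}
Let $a$ be such a zero, and let $Q$ be the smallest face containing $a$. Then $\dim Q\le j$, and the support of $\PP_a$ is exactly the vertex set of $Q$. Let $x$ and $y$ be the least and the greatest vertex of $Q$. Since $\ell(a)=0$, we have $\ell(x)\le0\le\ell(y)$. Also $\ell(y)-\ell(x)\le2j$. Let $\phi$ be the common value of $\hat f_1(a),\dots,\hat f_j(a)$.

If $\phi=-1$, then all vertices of $Q$ lie in $\cU$. A maximal chain from $x$ to $y$ contains a vertex with $|\ell|\le1\le t$, and this vertex is in $\cB_0$. If $\phi=1$, the same argument applies to $-Q$.

Otherwise, no $f_i$ is constant on the vertices of $Q$. By monotonicity, $f_i(x)=-1$ and $f_i(y)=1$ for all $i$. So $x$ and $-y$ both lie in $\cU$. One of these two vertices satisfies $-j\le\ell\le0$. Recall that $t\ge j-1$, and that the value of $\ell$ at any vertex has the same parity as $t$. This vertex therefore satisfies $-t\le\ell\le0$ and lies in $\cB_0$. Hence $x$ or $y$ belongs to $\cB$.
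\end{proof}

Theorem~\ref{thm:waist} now gives $\mu(\cB)\ge e^{-10j}(j/n)^{j/2}$. As $\sqrt{j/n}>t/(6\sqrt{jn})$, inequality \eqref{eq:goal} follows.

\paragraph{Case 2: $t\ge6j$.} This time we stop inflating at a larger variance. Let $D=t^2/(8j)-1$. Since $t^2\le4jn$, we have $D\le n-1$. Since $t^2/(16j)\ge2j\ge j+2$, we have
\[
D-j-1\ge\frac{t^2}{16j}\ge1.
\]
Apply Theorem~\ref{thm:precise} with this $D$ and with $w=\mathbf 1_{\cB}+\varepsilon$, where $\varepsilon>0$. By part (i), the map $\Phi\circ\gamma$ has a zero. Parts (ii) and (iii) then give a point $a$ with
\begin{equation}\label{eq:a}
\Phi(a)=0,\qquad v(a)\le\frac{t^2}{8j},\qquad\PP_a(\cB)\le(\mu(\cB)+\varepsilon)\Big(\frac{16jn}{t^2}\Big)^{j/2}.
\end{equation}
These properties are unchanged if $a$ is replaced by $-a$. So we may assume that the common value of the $\hat f_i(a)$ is at most $0$.

Each down-set $\{f_i=-1\}$ now has $\PP_a$-measure at least $1/2$, and Lemma~\ref{lem:harris} yields $\PP_a(\cU)\ge2^{-j}$. Moreover, $\ell(a)=0$ and $2v(a)+4t/3\le t^2/(2j)$. Thus Lemma~\ref{lem:bern} gives
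\[
\PP_a\big(|\ell(x)|\ge t\big)\le2e^{-2j}\le2^{-j-1}.
\]
Consequently $\PP_a(\cB)\ge\PP_a(\cB_0)\ge2^{-j-1}$. Substituting this into \eqref{eq:a} and letting $\varepsilon\to0$, we get
\[
\mu(\cB)\ge2^{-j-1}\Big(\frac{t}{4\sqrt{jn}}\Big)^j,
\]
which implies \eqref{eq:goal}.

\medskip
In both cases, \eqref{eq:muB} and \eqref{eq:goal} show that
\[
u\ge\frac{\sqrt n}{4t}\Big(\frac{c_0t}{\sqrt{jn}}\Big)^j=\frac{c_0^{\,j}}{4\sqrt j}\Big(\frac{t}{\sqrt{jn}}\Big)^{j-1}.
\]
The theorem follows from \eqref{eq:t} and the inequality $4\sqrt j\le3^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $j\le2(j-1)$, Theorem~\ref{thm:explicit} gives the lower bound with $c=(c_0/3)^2$. The upper bound holds with $C=1000$. It is Proposition~\ref{prop:upper} when $s\le\sqrt{jn}/4$, and otherwise its right-hand side exceeds $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-chi}]
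Let $s=j-1$. We saw that $B_j(k)$ is the least number of sets left uncovered by Construction~\ref{con:maj}, so $D_j(n,k)\le B_j(k)$. The upper bound in Theorem~\ref{thm:main} was proved using this construction, so it holds with $B_j(k)$ in place of $D_j(n,k)$. Comparing it with the lower bound gives $D_j(n,k)\ge(c/C)^{j-1}B_j(k)$, with $c$ and $C$ as in Theorem~\ref{thm:main}.

Finally, for fixed $j$ we have $\binom nk=\Theta(4^kk^{-1/2})$. Theorem~\ref{thm:main} then gives $D_j(n,k)=\Theta(4^kk^{-j/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{Dei} K.~Deimling. \emph{Nonlinear Functional Analysis}. Springer, 1985.

\bibitem{DF} M.~Dupr\'e la Tour and K.~Fujii. Discrepancy and fair division for non-additive valuations. Preprint, 2025.

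\bibitem{ELee} R.~Eldan and J.~R. Lee. Regularization under diffusion and anticoncentration of the information content. \emph{Duke Math. J.}, 167:969--993, 2018.

\bibitem{EL} D.~Ellis and N.~Lifshitz. On the union of intersecting families. \emph{Combin. Probab. Comput.}, 28:826--839, 2019.

\bibitem{Erd} P.~Erd\H{o}s. A problem on independent $r$-tuples. \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 8:93--95, 1965.

\bibitem{EKR} P.~Erd\H{o}s, C.~Ko, and R.~Rado. Intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford Ser. (2)}, 12:313--320, 1961.

\bibitem{FF} P.~Frankl and Z.~F\"uredi. Extremal problems concerning Kneser graphs. \emph{J. Combin. Theory Ser. B}, 40:270--284, 1986.

\bibitem{Gro} M.~Gromov. Isoperimetry of waists and concentration of maps. \emph{Geom. Funct. Anal.}, 13:178--215, 2003.

\bibitem{Harp} L.~H. Harper. Optimal numberings and isoperimetric problems on graphs. \emph{J. Combin. Theory}, 1:385--393, 1966.

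\bibitem{Har} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{Hat} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{KK} S.~Kiselev and A.~Kupavskii. Sharp bounds for the chromatic number of random Kneser graphs. \emph{J. Combin. Theory Ser. B}, 157:96--122, 2022.

\bibitem{Kla} B.~Klartag. Convex geometry and waist inequalities. \emph{Geom. Funct. Anal.}, 27:130--164, 2017.

\bibitem{LS} A.~C. Lazer and S.~Solimini. Nontrivial solutions of operator equations and Morse indices of critical points of min-max type. \emph{Nonlinear Anal.}, 12:761--775, 1988.

\bibitem{Lov} L.~Lov\'asz. Kneser's conjecture, chromatic number, and homotopy. \emph{J. Combin. Theory Ser. A}, 25:319--324, 1978.

\bibitem{LM} S.~Lovett and R.~Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.}, 44:1573--1582, 2015.

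\bibitem{Mil} J.~Milnor. \emph{Morse Theory}. Princeton University Press, 1963.

\bibitem{NW} R.~Naserasr and L.~Wang. A unified perspective on the Erd\H{o}s--Ko--Rado and Kneser--Lov\'asz theorems. arXiv:2612.42004.

\bibitem{PV} L.~Pesenti and A.~Vladu. Discrepancy minimization via regularization. In \emph{Proceedings of the ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2023.

\bibitem{Sch} A.~Schrijver. Vertex-critical subgraphs of Kneser graphs. \emph{Nieuw Arch. Wisk. (3)}, 26:454--461, 1978.

\end{thebibliography}

\end{document}
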